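\documentstyle[aps,twocolumn]{revtex}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\str}{{\rm str}\,}

\begin{document}

\title{Branching of the level curvature distribution and the zero of the multi-fractal spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singularity of the level curvature distribution $P(K)$ at $K=0$ is shown to be fixed by the short-distance limit of the nonlinear sigma-model. When this limit is an Anderson critical point whose multi-fractal spectrum $\tau(q)$ has a zero $q_*>1$, the singular term is $|K|^{q_*-2}$, both at the mobility edge and on its metallic side. In $2+\epsilon$ dimensions the exponent is found up to terms that vanish with $\epsilon$, by summing contributions of all loop orders to $\tau(q)$. It differs by a finite amount from the Kravtsov-Yurkevich value. In two dimensions weak localization removes the branching point predicted earlier. The function that replaces the power-law tail of the Fourier transform of $P(K)$ is obtained explicitly.
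\end{abstract}

An energy level of a disordered conductor feels the boundary conditions only to the extent that its wave function spreads through the sample \cite{ET}. Suppose that a phase twist $\phi$ is imposed along one direction of a periodic, time-reversal invariant sample of size $L$. The response is measured by the level curvature
\begin{equation}
K_n=\Delta^{-1}\,d^2E_n/d\phi^2\big|_{\phi=0},
\end{equation}
where $\Delta$ is the mean level spacing. For structureless states the curvatures follow the random matrix law \cite{ZD} $P(K)\propto(1+K^2/4g^2)^{-3/2}$. Here $g=D/(L^2\Delta)$ is the dimensionless conductance and $D$ is the diffusion coefficient. This law is analytic at $K=0$.

Critical states, in contrast, are multi-fractal \cite{EM}. The moments of the local density of states in an open sample scale as $\langle\nu^q\rangle\propto L^{-x_q}$, and one defines
\begin{equation}
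\label{tau}
\tau(q)=d(q-1)+x_q,\qquad \eta=-x_2 .
\end{equation}
The function $\tau(q)$ is concave, with $\tau(1)=0$ and $\tau(2)=d-\eta>0$. Its ascending branch also describes the inverse participation ratios. Their exponents saturate where $\tau(q)$ stops growing, because eigenfunctions are normalized. The dimensions $x_q$ of local operators are free of this constraint, and $\tau(q)$ will always mean the unsaturated function. For the orthogonal ensemble in $d=2+\epsilon$, Wegner's four-loop result at fixed $q$ is \cite{W,EM}
\begin{equation}
\label{Weg}
x_q=\epsilon q(1-q)+\frac{\zeta(3)}{4}\epsilon^4q(q-1)(q^2-q+1)+O(\epsilon^5).
\end{equation}

Numerical work at the 3D mobility edge \cite{Can} indicated a term $|K|^{\mu}$ in $P(K)$, with $\mu\equiv2-\alpha\approx1.6$. Kravtsov and Yurkevich \cite{KY} attributed it to quasi-localized states \cite{AKL,MK}. They evaluated $\tilde P(\lambda)=\int dK\,P(K)e^{-iK\lambda}$ by the instanton method of Ref.~\cite{MK} and found $\tilde P\propto\lambda^{-2g_2}$ in 2D, where $g_2=2\pi^2g$. They concluded that $P(K)$ has a branching point in 2D and none in a 3D metal. For the mobility edge they conjectured
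\begin{equation}
\label{old}
\mu=4/\eta-1 .
\end{equation}
Basu {\it et al.} \cite{Basu} extended the 2D saddle-point result to $2+\epsilon$ dimensions, again relating $\mu$ to the single exponent $\eta$. The quasi-1D instanton was studied further in Ref.~\cite{KK}. These instanton calculations have exponential accuracy. They leave open a power of $\lambda$ in the pre-exponent, which changes $\mu$ by a number of order one, and they use the same conductance at all scales inside the instanton.

In this Letter we ask what the singularity is once fluctuations are included. As in Ref.~\cite{KY}, we send $L/l\to\infty$, where $l$ is the mean free path, keeping the conductance at the scale $L$ fixed. There are three results.

First, for $d>2$ the branching power is
\begin{equation}
\label{main}
\mu=q_*-2,\qquad \tau(q_*)=0,\quad q_*>2 .
\end{equation}
This relation does not assume weak multi-fractality. The same $\mu$ applies on the metallic side of the transition. If $\tau(q)$ has no such zero, there is no branching.

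Second, in $d=2+\epsilon$ the zero exists and
\begin{equation}
\label{mueps}
\mu=\frac{4}{\eta}-1+\frac12\sum_{k=1}^{\infty}\frac{(\sqrt{k^2+4}-k)^2}{k}+O(\epsilon).
\end{equation}
The extra term equals $1.071$. Thus Eq.~(\ref{old}) gives the leading divergence as $\epsilon\to0$ but not the finite part.

Third, in 2D all derivatives of $P(K)$ are finite at $K=0$. For $g_2\gg1$ the tail of $\tilde P(\lambda)$ is given in terms of a parameter $y>1$ by
\begin{eqnarray}
\label{2D}
-\ln\tilde P&=&4g_2^2\,y^2\ln y,\nonumber\\
\ln\lambda&=&2g_2\,(2y\ln y-y+1),
\end{eqnarray}
with relative corrections $O(1/g_2)$ at fixed $y$.

The derivation is field-theoretical and is not a mathematical proof for the Anderson model. It uses the supersymmetric sigma-model \cite{Ef} with its usual one-parameter renormalization group and operator product expansion. Equations (\ref{mueps}) and (\ref{2D}) are obtained at weak coupling. We do not determine whether $q_*$ exists at $d=3$.

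We begin by taking the limit $\phi\to0$ in the whole functional integral, including the pre-exponent. The starting point is the identity $P(K)=\lim_{\phi\to0}(\phi^2/2)R(K\Delta\phi^2/2,\phi)$, where $R(\omega,\phi)$ is the parametric two-level correlation function, and its sigma-model form \cite{YK,Basu}. In a real basis $X=Q\Lambda$ is a symmetric supermatrix obeying $X\Lambda X=\Lambda$. It acts on $V_R\oplus V_A$. The retarded and advanced spaces each have two commuting and two anticommuting components, and $\Lambda=\pm1$ on them. We set $L=1$ and gauge the flux into the boundary condition:
\begin{eqnarray}
\label{start}
&&P(K)\propto\lim_{\phi\to0}\phi^2\,\Re\int{\cal D}X\,I_RI_A\,e^{-F},\\
&&F=-\frac{\pi}{8}\int\str\!\left[g\nabla X\nabla X^{-1}+iK\phi^2X\right]d^dr,\nonumber\\
&&X({\bf r}+{\bf n})=e^{\phi J}X({\bf r})e^{-\phi J}.\nonumber
\end{eqnarray}
Here str is the bosonic minus the fermionic trace, and ${\bf n}$ is the unit vector along $r_1$. The antisymmetric generator $J$ vanishes on $V_A$ and obeys $J^2=-1$ on $V_R$. The factor $I_R$ ($I_A$) is the space integral of the trace of the retarded (advanced) boson-boson block of $X$.

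Only fields with an eigenvalue of order $\phi^{-2}$ survive the limit. We describe them by horospherical coordinates \cite{GMZ}. Take unit vectors $a\in V_R$ and $b\in V_A$, put $s_\pm=(a\pm b)/\sqrt2$, and let $W$ be the orthogonal complement of $a$ and $b$. The superdimension of $W$ (commuting minus anticommuting components) is $-2$. Write
\begin{eqnarray}
\label{horo}
X&=&Be^{T_w}\left(e^us_+s_+^T+e^{-u}s_-s_-^T+Y\right)e^{T_w^T}B,\\
T_w&=&ws_+^T-s_-w^T\Lambda,\nonumber\\
B&=&\beta^{-1}s_+s_+^T+\beta s_-s_-^T+1_W,\quad\beta^2=\pi\phi^2/8.\nonumber
\end{eqnarray}
Here $w({\bf r})\in W$, and $Y({\bf r})$ is a matrix of the same type as $X$ acting on $W$. The matrices $T_w$ commute with each other, and $T_w^Ts_+=0$. The constant matrix $B$ drops out of the gradient term, which becomes
\begin{eqnarray}
\label{S}
S=\frac{\pi g}{8}\int\big[&&2(\nabla u)^2+4e^u\nabla w^TY^{-1}\nabla w\nonumber\\
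&&-\str\nabla Y\nabla Y^{-1}\big]\,d^dr .
\end{eqnarray}
The invariant measure of this metric is $e^{-u}du\,dw\,dY$.

Since $X=\beta^{-2}e^us_+s_+^T+O(\beta^{-1})$, the second term of $F$ tends to $-iKM$, where
\begin{equation}
M=\int e^{u}\,d^dr .
\end{equation}
For the same reason $I_RI_A\to\beta^{-4}M^2|a_B|^2|b_B|^2/4$, the subscript denoting the commuting components.

To find the limit of the twist, put $v=Ja$. Then $J=(T_v-T_v^T)/\sqrt2+J'$, where $J'$ acts inside $W$. Conjugation by $B$ multiplies $T_v$ by $\beta^{-1}$ and $T_v^T$ by $\beta$. Hence $\phi B^{-1}JB\to2T_v/\sqrt\pi$. In the limit $u$ and $Y$ are periodic, while
\begin{equation}
\label{twist}
w({\bf r}+{\bf n})=w({\bf r})+2v/\sqrt\pi .
\end{equation}

The vectors $a$ and $b$ are collective coordinates. We fix them by requiring $s_+$ to be the leading eigenvector of $X$ at one point, which means $w({\bf r}_0)=0$. A rotation $\delta s_+$ is equivalent to a shift of $w$ by $\delta s_+/\beta$, so the Jacobian is $\beta^2$. The powers of $\phi$ now cancel: $\phi^2\beta^{-4}\beta^2={\rm const}$. The symmetry of $F$ that commutes with $J$ acts transitively on $a$ and $b$, so the integral over them is a constant too. We arrive at
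\begin{eqnarray}
\label{exact}
P(K)&=&\pi^{-1}\,\Re\,\av{M^2e^{iKM}},\nonumber\\
\tilde P(\lambda)&=&\lambda^2\av{\delta(\lambda-M)},\qquad\lambda>0 .
\end{eqnarray}
The double brackets denote the integral with the weight $e^{-S}\delta(w({\bf r}_0))$ and the twist (\ref{twist}), normalized so that $\tilde P(0)=1$. Equation (\ref{exact}) involves no expansion in $1/g$.

As a check, take constant $u$ and $Y$. Then $S=2gM\cosh\vartheta$, where $\cosh\vartheta=v^TY^{-1}v$, and the measure $e^{-u}du=dM/M^2$ cancels the factor $M^2$. Both halves of $W$ have superdimension $-1$, so the radial measure is proportional to $d\vartheta/\sinh^2\vartheta$. The Grassmann integration prescribes its finite part at $\vartheta=0$. One integration by parts gives $\tilde P=tK_1(t)$, where $t=2g\lambda$ and $K_1$ is the Macdonald function. This is the Fourier transform of the random matrix law, with the correct width.

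The tail of $\tilde P(\lambda)$ is determined by the singularities of its Mellin transform. According to Eq.~(\ref{exact}),
\begin{equation}
\label{mellin}
{\cal M}(q)\equiv\int_0^\infty\lambda^{q-2}\tilde P(\lambda)\,d\lambda=\av{M^q},\qquad\Re q>1 .
\end{equation}
To locate them we adapt an idea from the theory of random cascades \cite{KP}. A related scaling argument has been used for participation ratios \cite{ME}. Divide the sample into $2^d$ equal boxes, divide each box in the same way, and continue down to the size $l$. For a box ${\cal B}$ let $M_{\cal B}=\int_{\cal B}e^ud^dr$ and
\begin{equation}
\Phi_{\cal B}=M_{\cal B}^q-\sum_{c}M_c^q,
\end{equation}
where $c$ runs over the $2^d$ parts of ${\cal B}$. For the smallest boxes we omit the second term. Then $M^q=\sum_{\cal B}\Phi_{\cal B}$ identically.

For a box of size $\rho\ll1$ we expand $\Phi_{\cal B}$ in local operators. A constant shift of $w$ changes neither $S$ nor $u$, so the twist can be placed on a cross-section far from the box. The expansion is therefore that of the untwisted model. The functional $\Phi_{\cal B}$ is invariant under shifts of $w$ and under the symmetry group of $W$. It is multiplied by $e^{qu_0}$ under the symmetry $u\to u+u_0$, $w\to e^{-u_0/2}w$. The only operator without gradients that has these properties is $e^{qu}$. This is the multi-fractal operator of dimension $x_q$ \cite{GMZ}. Since $e^u$ itself is not renormalized,
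\begin{equation}
\label{ope}
\Phi_{\cal B}=C(q;\rho)\,\rho^{dq}\,[e^{qu}]_\rho+\dots ,
\end{equation}
where the subscript is the normalization scale and the dots stand for less relevant operators with gradients. We renormalize the operator up to the sample size and sum over the $\rho^{-d}$ boxes of each size:
\begin{equation}
\label{sum}
{\cal M}(q)=E(q)\!\sum_{\rho=2^{-j}}\!C(q;\rho)\exp\!\Big[-\!\int_\rho^1\!\tau(q;r)\frac{dr}{r}\Big]+\dots
\end{equation}
Here $E(q)=\av{[e^{qu}]_1}$, and $\tau(q;r)$ is given by Eq.~(\ref{tau}) with the anomalous dimension taken at the running coupling. The omitted terms carry extra positive powers of $\rho$. We now check that neither $C$ nor $E$ becomes singular before the sum does.

Separating the largest of the $M_c$ gives, for real $q>1$,
\begin{equation}
0\le\Phi_{\cal B}\le q\,2^{d(q-1)}\sum_{c\ne c'}M_c^{q-1}M_{c'} .
\end{equation}
A similar bound holds for $|\Phi_{\cal B}|$ at complex $q$. On the right-hand side a small region inside one box $c$ enters only through $M_c^{q-1}$ or $M_c$. The full power $q$ is available only to regions on a common boundary of two boxes. Such regions of size $\rho'$ are fewer by a factor $\rho'/\rho$, which replaces $\tau(q)$ by $\tau(q)+1$. Thus $C(q;\rho)$ is finite as $l\to0$ if the moment of order $q-1$ is finite and $\tau(q)>-1$ at short distances. By induction in $q$, the coefficient $C$ is regular wherever the sum (\ref{sum}) converges, and also in a strip of nonzero width beyond.

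The factor $E(q)$ is the average of a renormalized local operator, so it could diverge only through large-scale fields. Let $G$ be the minimum of the second term in Eq.~(\ref{S}) under the condition (\ref{twist}). A shift of $u$ by $u_0$ multiplies $G$ by $e^{u_0}$. It multiplies the rest of the weight by $e^{-u_0}$, since one integration over $w$ has been removed. The integral over this mode is
\begin{equation}
\label{gam}
\int du_0\,e^{(q-1)u_0}\exp(-e^{u_0}G)=\Gamma(q-1)\,G^{1-q}.
\end{equation}
We may then set $\int u\,d^dr=0$, and it remains to estimate the action needed to make $G$ small.

The boson-boson block of $Y$ has eigenvalues $e^{\pm\vartheta({\bf r})}$ and fixed eigenvectors. Therefore $G=g(\sigma[u+\vartheta]+\sigma[u-\vartheta])$, where $\sigma[h]$ is the classical conductance of the sample with the local conductivity $e^h$. Dropping transverse gradients and using Jensen's inequality, we get
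\begin{eqnarray}
\sigma[h]&\ge&\int\! d{\bf r}_\perp\Big(\int e^{-h}dr_1\Big)^{-1}
\ge\exp\int\! d{\bf r}_\perp\min_{r_1}h\nonumber\\
&\ge&\exp\int\Big(h-\frac12|\partial_1h|\Big)d^dr .
\end{eqnarray}
We bound the sum of the two conductances by twice their geometric mean and apply the Schwarz inequality:
\begin{eqnarray}
\label{bound}
G&\ge&2g\exp\left(-\sqrt{S_0/\pi g}\right),\\
S_0&=&\frac{\pi g}{4}\int[(\nabla u)^2+(\nabla\vartheta)^2]\,d^dr.\nonumber
\end{eqnarray}
Reducing $G$ by a factor $N$ thus costs an action of at least $\pi g\ln^2N$. This outweighs any power $N^{q-1}$, so small $G$ produces no singularity in $E(q)$. The bound also shows that a point-like dip of $e^u$ cannot block the current for $d\ge2$, although the uniform-current ansatz of Refs.~\cite{KY,Basu} allows it to do so.

We conclude that ${\cal M}(q)$ is regular as long as $\tau(q;r\to0)>0$. The $\Gamma$-function in Eq.~(\ref{gam}) multiplies the whole of ${\cal M}(q)$ and makes it decay along vertical lines. The contour of the inverse Mellin transform can therefore be moved up to the first singularity. In a quasi-1D sample the coupling vanishes at short distances and $\tau(q;r)\to q-1$. There is no singularity, and $\tilde P(\lambda)$ decays faster than any power, in agreement with Ref.~\cite{KY}.

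In and near two dimensions we need $x_q$ at $q\sim1/\gamma$, where $\gamma=1/g_2$ is the coupling. Equation (\ref{Weg}) is not sufficient there, because all terms $(\gamma q)^n$ are of order one. We sum them by the semiclassical method developed for operators of large charge \cite{Badel}, taking $\gamma\to0$ at fixed $m=\gamma q$.

Consider $\langle e^{qu(0)}\rangle$ in the untwisted model (\ref{S}) on a unit disk, with $u=0$, $w=0$ and $Y=1$ on the boundary. The source is smeared over the length $l$. The saddle-point equation is linear, $-\nabla^2u=4\pi m\,\delta({\bf r})$. Its solution $u=2m\ln(1/r)$ contributes $\gamma q^2\ln(1/l)$ to $\ln\langle e^{qu}\rangle$.

The Gaussian fluctuations of $u$ and $Y$ do not depend on $m$. For $w$ we put $\chi=e^{u/2}w$, which makes the measure flat and gives the fluctuation operator
\begin{equation}
{\cal H}=-\nabla^2+\frac14(\nabla u)^2+\frac12\nabla^2u .
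\end{equation}
Since $W$ has superdimension $-2$, the integral over $\chi$ equals $\det{\cal H}/\det(-\nabla^2)$. By the Gelfand-Yaglom formula, each angular harmonic $k$ contributes the ratio at $r=1$ of the regular zero-energy solutions of the two operators, normalized equally at the origin.

For $k=0$ the regular solution is $\chi=e^{u/2}$, and the ratio is proportional to $l^{m}$. For $k\ne0$ we use ${\cal H}=-\nabla^2+m^2/r^2$ at $r>l$. The regular solution grows as $r^{\omega_k}$, where $\omega_k=\sqrt{k^2+m^2}$, and the ratio is proportional to $l^{|k|-\omega_k}$. Hence, up to terms that do not grow with $1/l$,
\begin{equation}
\ln\langle e^{qu}\rangle=\int_l^1\frac{dr}{r}\Big[\gamma q^2-m+2\sum_{k\ge1}(\omega_k-k)\Big].
\end{equation}
At the radius $r$ the sum is cut off at $k\sim r/l$. We split it using $2(\omega_k-k)=m^2/k-(\omega_k-k)^2/k$. The first part gives $\gamma^2q^2[\ln(r/l)+{\rm const}]$. It turns $\gamma q^2$ into $\gamma(r)q^2$, where $d\gamma/d\ln r=\gamma^2$. This reproduces the known weak-localization flow
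\begin{equation}
\label{flow}
1/\gamma(r)=g_2+\ln(1/r),
\end{equation}
with $g_2$ now taken at the sample size. The second part converges, and we obtain
\begin{eqnarray}
\label{xq}
x_q&=&\gamma q(1-q)+f(\gamma q)+O(\gamma),\\
f(m)&=&\sum_{k=1}^\infty\frac{(\sqrt{k^2+m^2}-k)^2}{k}\nonumber\\
&=&\frac{\zeta(3)}{4}m^4-\frac{\zeta(5)}{8}m^6+\dots\nonumber
\end{eqnarray}

In $d=2+\epsilon$ the determinant changes $x_q$ only by a further $O(\epsilon)$. The classical term stays exactly proportional to $q^2$, because the saddle-point equation is linear, so its change is absorbed in the definition of $\gamma$. For the same reason $f$ does not depend on the renormalization scheme. Comparing the coefficient of $q^2$ with Eq.~(\ref{Weg}), we find the critical coupling $\gamma_*=\epsilon+O(\epsilon^3)$.

Equation (\ref{xq}) passes two independent tests. Its term $\zeta(3)\epsilon^4q^4/4$ coincides with the highest power of $q$ in the four-loop term of Eq.~(\ref{Weg}). In the unitary ensemble the same calculation involves a field of superdimension $-4$ with the weight $e^u$ and one commuting field with the weight $e^{2u}$. Then $f$ is replaced by $2f(m)-f(2m)/2=-\frac32\zeta(3)m^4+\dots$. At $\gamma_*=\sqrt{\epsilon/2}$ this agrees with the highest power in the known term \cite{W,EM} $-\frac38\zeta(3)\epsilon^2q^2(q-1)^2$.

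We now apply Eq.~(\ref{sum}) in 2D. The coupling vanishes as $r\to0$, so $\tau(q;r)\to2(q-1)$ and the sum converges for every $q>1$. All the derivatives
\begin{equation}
d^{2n}P/dK^{2n}\big|_{K=0}=(-1)^n{\cal M}(2n+2)/\pi
\end{equation}
are finite, and there is no branching point.

For $g_2\gg1$ put $q=2g_2y$ with $y>1$, and $T=\ln(1/\rho)$. By Eqs.~(\ref{flow}) and (\ref{xq}), the exponent in Eq.~(\ref{sum}) is
\begin{equation}
q^2\ln(1+T/g_2)-2qT+O(g_2).
\end{equation}
It is maximal at $T=g_2(y-1)$. At this scale and below, $C$ involves no large logarithm, so $\ln C$ and $\ln E$ are classical actions of order $g_2$. For larger boxes $C$ contains the nested contributions with $\tau(q-1)$ or $\tau(q)+1$ in place of $\tau(q)$. They are smaller than the maximal term, because $\tau$ decreases with $q$ wherever it is negative. Thus
\begin{equation}
\ln{\cal M}=4g_2^2\,(y^2\ln y-y^2+y)+O(g_2).
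\end{equation}
The saddle point of $\tilde P=\int\lambda^{1-q}{\cal M}(q)\,dq/2\pi i$ lies at $\ln\lambda=d\ln{\cal M}/dq$, and this gives Eq.~(\ref{2D}). For $\sqrt{g_2}\ll\ln\lambda\ll g_2$ it reduces to
\begin{equation}
-\ln\tilde P(\lambda)=2g_2\ln\lambda+\frac12\ln^2\lambda-\frac{\ln^3\lambda}{6g_2}+\dots
\end{equation}
The first term is the result of Ref.~\cite{KY}. The second does not depend on the conductance. It arises because a larger $\lambda$ requires a narrower peak of the wave function, and the conductance at the scale of that peak is higher. The logarithm of the running conductance enters here in the same way as in the log-normal tails of Ref.~\cite{AKL}.

For $d>2$ the short-distance limit is the critical point. At the mobility edge $C$ and $\tau$ do not depend on the scale, and Eq.~(\ref{sum}) is the geometric series $CE/(1-2^{-\tau(q)})$. Its poles at $\tau=2\pi in/\ln2$ with $n\ne0$ must be spurious, since dividing the boxes in three instead of two would move them. By concavity, $\tau(q)$ has at most one real zero $q_*>1$. This zero is simple and exceeds 2. No complex zero lies in the strip $1<\Re q<q_*$, because $\Re\tau(q)\ge\tau(\Re q)$ for the moments of a positive quantity. Therefore
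\begin{equation}
{\cal M}(q)\simeq\frac{A}{q_*-q},\qquad A=\frac{C(q_*)E(q_*)}{|\tau'(q_*)|\ln2},
\end{equation}
and $\tilde P(\lambda)\simeq A\lambda^{1-q_*}$. The Fourier transform of this tail is
\begin{equation}
\label{sing}
P_{\rm sing}(K)=-\frac{A\,|K|^{\mu}}{2\Gamma(1+\mu)\sin(\pi\mu/2)},\qquad\mu=q_*-2,
\end{equation}
which is Eq.~(\ref{main}). If $\mu$ is an even integer, the singular term is proportional to $K^\mu\ln|K|$.

The coefficient $C(q_*)$ is positive. Indeed, it is local and can be evaluated in an open sample, where it is a ratio of averages of the positive quantities $\Phi_{\cal B}$ and $e^{qu}$. At weak coupling $E(q_*)$ is given by a real saddle point and does not vanish either. At strong coupling we assume that it has no accidental zero.

The term $\lambda^{-q}\rho^{\tau(q)}$ is stationary at $q_*$ when $\lambda\sim\rho^{\tau'(q_*)}$. This relates $\lambda$ to the size of the peak that produces it. For finite $l$ the branching point is therefore rounded at $|K|\sim(l/L)^{|\tau'(q_*)|}$.

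In the metal, fixing $g$ means fixing $L/\xi$, where $\xi$ is the correlation length and $g\propto(L/\xi)^{d-2}$. The function $\tau(q;r)$ equals $d(q-1)$ at scales above $\xi$ and takes its critical value at scales below $\xi$. The metallic scales multiply the series by a factor proportional to $(\xi/L)^{d(q-1)}$ but do not move the pole. The factor $E(q)\propto g^{1-q}$ now takes its positive random matrix value. Hence
\begin{equation}
\tilde P(\lambda)\propto g^{-d(q_*-1)/(d-2)}\,(g\lambda)^{1-q_*},\qquad\lambda\to\infty .
\end{equation}
The singularity survives with the critical exponent, and its amplitude is a power of $1/g$. This requires $\xi\gg l$, so it does not apply to a good metal with $\xi\sim l$.

Finally, in $d=2+\epsilon$ Eq.~(\ref{xq}) gives, at fixed $\epsilon q$,
\begin{equation}
\tau(q)=(q-1)(2+\epsilon-\epsilon q)+f(\epsilon q)+O(\epsilon).
\end{equation}
Substituting $q=2/\epsilon+1+\delta$ we find $\tau=-2\delta+f(2)+O(\epsilon)$. Thus
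\begin{equation}
q_*=\frac2\epsilon+1+\frac{f(2)}{2}+O(\epsilon),\qquad f(2)\approx2.142 .
\end{equation}
Together with $\eta=2\epsilon+O(\epsilon^4)$, this yields Eq.~(\ref{mueps}).

For a strictly parabolic spectrum Eq.~(\ref{main}) would read $\mu=2d/\eta-2$. With the 3D value \cite{EM} $\eta\approx1.7$ this gives $\mu\approx1.5$, close to the value reported in Ref.~\cite{Can}. The estimate is not controlled, since deviations from the parabola shift $\mu$ by a number of order one already at small $\epsilon$. A proper test in 3D requires the descending branch of $\tau(q)$. It is accessible through high moments of the local density of states in open samples, but not through participation ratios.

In summary, the Mellin transform of $\tilde P(\lambda)$ is a moment of the integrated intensity in a twisted sigma-model, and its singularities come from short distances. In 2D the coupling vanishes there, so the predicted power law is only an intermediate asymptotic and $P(K)$ is smooth. Above two dimensions the critical point takes over. The branching power is then set by the zero of the multi-fractal spectrum, and we have calculated it in $2+\epsilon$ dimensions including its finite part.

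\begin{references}
\bibitem{ET} J. T. Edwards and D. J. Thouless, J. Phys. C {\bf 5}, 807 (1972).
\bibitem{ZD} J. Zakrzewski and D. Delande, Phys. Rev. E {\bf 47}, 1650 (1993); F. von Oppen, Phys. Rev. E {\bf 51}, 2647 (1995); Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. E {\bf 51}, R2719 (1995).
\bibitem{EM} F. Evers and A. D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).
\bibitem{W} F. Wegner, Nucl. Phys. B {\bf 280}, 193 (1987); {\bf 280}, 210 (1987).
\bibitem{Can} C. M. Canali, C. Basu, W. Stephan, and V. E. Kravtsov, Phys. Rev. B {\bf 54}, 1431 (1996); cond-mat/9602018.
\bibitem{KY} V. E. Kravtsov and I. V. Yurkevich, Phys. Rev. Lett. {\bf 78}, 3354 (1997); cond-mat/9612036.
\bibitem{AKL} B. L. Altshuler, V. E. Kravtsov, and I. V. Lerner, in {\it Mesoscopic Phenomena in Solids} (North-Holland, Amsterdam, 1991).
\bibitem{MK} B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B {\bf 51}, 5480 (1995); V. I. Fal'ko and K. B. Efetov, Phys. Rev. B {\bf 52}, 17413 (1995).
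\bibitem{Basu} C. Basu, C. M. Canali, V. E. Kravtsov, and I. V. Yurkevich, Phys. Rev. B {\bf 57}, 14174 (1998); cond-mat/9712147.
\bibitem{KK} E. Kanzieper and V. E. Kravtsov, Phys. Rev. B {\bf 60}, 16774 (1999); cond-mat/9907041.
\bibitem{Ef} K. B. Efetov, Adv. Phys. {\bf 32}, 53 (1983).
\bibitem{YK} I. V. Yurkevich and V. E. Kravtsov, Phys. Rev. Lett. {\bf 78}, 701 (1997); cond-mat/9609106.
\bibitem{GMZ} T. Spencer and M. R. Zirnbauer, Commun. Math. Phys. {\bf 252}, 167 (2004); I. A. Gruzberg, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. B {\bf 87}, 125144 (2013). The latter work shows that exponentials of the horospherical coordinates are pure scaling operators and that $e^{qu}$ represents the $q$-th moment of the local density of states.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Adv. Math. {\bf 22}, 131 (1976); Y. Guivarc'h, Ann. Inst. H. Poincar\'e B {\bf 26}, 261 (1990); C. M. Goldie, Ann. Appl. Probab. {\bf 1}, 126 (1991).
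\bibitem{ME} A. D. Mirlin and F. Evers, Phys. Rev. B {\bf 62}, 7920 (2000).
\bibitem{Badel} G. Badel, G. Cuomo, A. Monin, and R. Rattazzi, J. High Energy Phys. 11 (2019) 110; arXiv:1909.01269.
\end{references}
\end{document}
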